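\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title{Diameter computation in graphs with an excluded induced minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Oh}{{\cal O}}
\newcommand{\tOh}{\tilde{\cal O}}

\begin{document}

\maketitle

\begin{abstract}
A graph $H$ is an {\em induced minor} of $G$ if it can be obtained from $G$ by deleting vertices and contracting edges. The diameter can be computed in truly subquadratic time on minor-free graphs and, by unrelated methods, on AT-free graphs. We show that both facts are cases of one theorem. Let $H$ be any split graph whose stable vertices have degree at most two. Then all the eccentricities of an $m$-edge graph that excludes $H$ as an induced minor can be computed by a combinatorial algorithm in $\Oh(m^{2-\varepsilon})$ expected time, for some $\varepsilon>0$ depending on $H$.
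This determines, up to two vertices, which excluded induced minors make the problem easier. If $H$ is not split, then the diameter remains as hard as Orthogonal Vectors. If $H$ has three pairwise nonadjacent vertices of degree at least three, then a truly subquadratic combinatorial algorithm would give a faster combinatorial algorithm for $4$-Clique.
As an application, we compute the diameter of dominating pair graphs in $\tOh(m^{27/14})$ expected time, which answers a question of Ducoffe.
Our graph classes have unbounded distance VC-dimension. We prove instead that any $q$ balls cut such a graph into at most $q^{\Oh(1)}m^{1-\Omega(1)}$ cells.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite, simple, undirected and unweighted. The input graph $G=(V,E)$ is connected, with $n$ vertices and $m\ge2$ edges. We write $\dist(u,v)$ for the distance between $u$ and $v$, and $N^r[v]$ for the {\em ball} of all vertices at distance at most $r$ from $v$; it is empty if $r<0$. The {\em eccentricity} of $v$ is $e(v)=\max_u\dist(u,v)$, and the {\em diameter} is the largest eccentricity. One breadth-first search (BFS) per vertex gives all the eccentricities in $\Oh(nm)$ time. A running time is {\em truly subquadratic} if it is in $\Oh(m^{2-\varepsilon})$ for some $\varepsilon>0$. The notation $\tOh$ hides polylogarithmic factors.

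A truly subquadratic algorithm for the diameter of all graphs would give one for Orthogonal Vectors (OV)~\cite{RoV13}. This holds already for {\em split graphs}, whose vertices can be partitioned into a clique and a stable set~\cite{BCH16}. One would therefore like to know which structural restrictions allow such an algorithm. Two lines of work have given broad answers.

The first one concerns planar graphs~\cite{Cab19} and minor-free graphs~\cite{DHV20,LeW24}. The balls of a minor-free graph form a set system of bounded VC-dimension~\cite{CEV07,BoT15}. After~\cite{DHV20,DKP24}, Chan, Chang, Gao, Kisfaludi-Bak, Le and Zheng~\cite{CCG+25} proved that bounded {\em distance VC-dimension} is enough for a truly subquadratic algorithm.
The second line concerns graphs with no asteroidal triple (AT-free graphs). Ducoffe~\cite{Duc22} computed their eccentricities in $\Oh(m^{3/2})$ time, using Lexicographic BFS. He observed that their VC-dimension is unbounded, and he asked which of their properties could be of use on larger classes. The same running time was later obtained for the diameter~\cite{Duc22b} and the radius~\cite{DDHV25} of graphs of bounded asteroidal number. Neither line of work covers the other, since AT-free graphs contain arbitrarily large cliques and trees have unbounded asteroidal number.

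All these classes do have something in common: each one excludes a fixed split graph as an induced minor. We study the diameter problem under this kind of restriction. A systematic study for excluded induced {\em subgraphs} was made in~\cite{OPvL25}, where the problem is shown to be hard unless the excluded graph is a linear forest with small components. Graphs that exclude an induced minor have small separators~\cite{KoL24}, but so do the hard split graphs. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $H$ be a fixed split graph on $h$ vertices, in which every vertex of the stable set has degree at most two. All the eccentricities of a graph that excludes $H$ as an induced minor can be computed in $\tOh(m^{2-\varepsilon})$ expected time, where $\varepsilon=1/(20000\,h^5)$.
\end{theorem}

The algorithm is combinatorial, and its output is always correct. We have not optimized $\varepsilon$. On the classes listed above, the earlier algorithms are faster than ours. The interest of Theorem~\ref{thm:main} lies in its range, which we now describe.
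\begin{itemize}
\item It covers every proper minor-closed class (take for $H$ a clique), and every class of bounded asteroidal number (take a clique with a pendant vertex attached to each vertex). It also covers mixtures of the two, such as the graphs whose blocks are each planar or AT-free.
\item It covers the {\em dominating pair graphs}. Whether their diameter can be computed in truly subquadratic time was left open in~\cite{Duc22b}. This was known for chordal graphs~\cite{Duc22} and for diameter at least six~\cite{Duc22b}. We obtain $\tOh(m^{27/14})$ time in general, and a similar bound for the graphs whose connected induced subgraphs all have a small dominating target (Corollary~\ref{cor:dp}).
\item {\bf It is tight up to two vertices of $H$.} If $H$ is not split, then the problem is as hard as OV. If $H$ has three pairwise nonadjacent vertices of degree at least three, then it is as hard as $4$-Clique for combinatorial algorithms (Theorem~\ref{thm:lower}). Any other graph $H$ satisfies the hypothesis of Theorem~\ref{thm:main} after at most two of its vertices are deleted.
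\end{itemize}

Our approach is to count cells. Given a list of balls, we put two vertices in the same {\em cell} if they belong to exactly the same balls of the list. Let $\pi_G(q)$ be the largest number of cells defined by $q$ balls of $G$. Bounded distance VC-dimension means that $\pi_G(q)$ is polynomial in $q$, which fails in our classes. However, it is enough for the algorithm that $\pi_G(q)=\Oh(m/q)$ for a single value $q=m^{\Omega(1)}$. We show this in Sec.~\ref{sec:algo} by adapting the algorithm of~\cite{CCG+25}.

The new part of the work is the proof of such a bound. For pendant vertices (Sec.~\ref{sec:one}), it is a short extension of the argument of Chepoi, Estellon and Vax\`es~\cite{CEV07} for minor-free graphs. Stable vertices of degree two (Sec.~\ref{sec:two}) need a different argument, because even an independent set may now meet exponentially many cells. We partition most of the graph into connected clusters, and we prove that almost every cluster meets few cells. Otherwise, many disjoint clusters send shortest paths to the centers of the same few balls. Two such paths toward different centers can only touch when they are ``at the same level''. This gives enough control over the non-edges to build $H$.

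\section{All eccentricities from few cells}\label{sec:algo}

\subsection{Preliminaries}

Two disjoint vertex sets are {\em adjacent} if some edge joins them. A {\em model} of $H$ in $G$ consists of disjoint nonempty connected {\em branch sets}, one for each vertex of $H$, two of which are adjacent if and only if the corresponding vertices are. A model exists exactly when $H$ is an induced minor of $G$. When there is none, we say that $G$ {\em excludes} $H$.

For $k,t\ge1$, the {\em net} $N_{k,t}$ is the following split graph. Its clique consists of $t$ disjoint groups of $k$ vertices. For each group there is one stable vertex, adjacent exactly to that group. Throughout the paper, hidden constants may depend on $k$, $t$ and $H$.

\begin{lemma}\label{lem:universal}
A split graph $H$ on $h$ vertices, whose stable vertices have degree at most $k$, is an induced minor of $N_{k,h}$.
\end{lemma}

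\begin{proof}
Reserve one group for each vertex of $H$. The branch set of a clique vertex starts with one vertex of its group. The branch set of a stable vertex $s$ is the stable vertex of its group. For each neighbour $c$ of $s$, we add a different vertex of this group to the branch set of $c$. All other vertices are deleted.
\end{proof}

A family of sets {\em shatters} a set $S$ if every subset of $S$ is the intersection of $S$ with a member of the family.

\begin{lemma}[Sauer--Shelah~\cite{Sau72,She72}]\label{lem:sauer}
A family of more than $(q+1)^{h-1}$ distinct subsets of a $q$-element set shatters some set of $h$ elements.
\end{lemma}

In particular, suppose that a vertex set $X$ meets more than $(q+1)^{h-1}$ of the cells defined by $q$ balls. Then {\em $X$ shatters $h$ of these balls}, say $B_1,\dots,B_h$. By this we mean that for every $J\subseteq\{1,\dots,h\}$, some vertex of $X$ belongs to $B_b$ exactly for $b\in J$.

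Whenever balls $B_b=N^{r_b}[w_b]$ are given, we write
$$f_b(x)=\dist(x,w_b)-r_b .$$
Thus $x\in B_b$ if and only if $f_b(x)\le0$. The function $f_b$ changes by at most one along an edge, and it decreases by one at each step of a shortest path toward $w_b$.

\subsection{The algorithm}

The following is a variant of the algorithm in~\cite{CCG+25}. Like the latter, it combines the decomposition of Awerbuch~\cite{Awe85}, vertex orders with few crossings~\cite{ChW89}, and the ball growing of~\cite{DHV20,DKP24}. We give a full proof because our hypothesis is weaker.

\begin{theorem}\label{thm:algo}
There is a randomized algorithm that, given $G$ and a positive integer $q\le\sqrt m$, outputs all the eccentricities of $G$. If $\pi_G(q)=\Oh(m/q)$, then it runs in $\tOh(m^2/\sqrt q)$ expected time.
\end{theorem}

\begin{proof}
{\it Pieces.} Set $\rho=\lceil\sqrt q\,\rceil$. As long as vertices remain, we pick one of them, $s$, and grow a ball around it in the remaining graph. We stop as soon as the number of edges leaving the ball in that graph is at most $1/\rho$ times the number of edges inside it. The ball is then removed, as a {\em piece} of center $s$. Each step of growth makes the number of inner edges positive and multiplies it by more than $1+1/\rho$. Hence all pieces have radius at most some integer $R=\Oh(\rho\log m)$. At most $m/\rho$ edges join different pieces, and so, since $G$ is connected, there are at most $1+m/\rho$ pieces. Let $Z$ consist of the ends of these edges and of the centers. We run a BFS in $G$ from every vertex of $Z$, in total $\Oh(m^2/\rho)$ time.

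\smallskip\noindent
{\it Windows.} For a piece $P$ of center $s$, define
$$r_P=e(s)-3R-1,\qquad F_P=V\setminus N^{r_P+R}[s].$$
The {\em window} of $P$ is the set of integers from $r_P$ to $r_P+4R+1$. For $x\in P$, let $S_r(x)=N^r[x]\cap F_P$. Since $\dist(x,s)\le R$, we have $S_{r_P}(x)=\emptyset$ and $e(s)-R\le e(x)\le e(s)+R$. A vertex outside $F_P$ is at distance at most $e(s)-R-1<e(x)$ from $x$. Therefore, $e(x)$ is the least $r$ in the window such that $S_r(x)=F_P$.

\smallskip\noindent
{\it The order.} We form a list ${\cal L}$ of $\Oh(mR)$ balls, each given by its center and radius. For each piece $P$ of center $s$, each $x\in P$ and each $r$ in the window, it contains $\deg(x)$ copies of both $N^r[x]$ and $N^{r_P+R}[s]$. We draw $q$ members of ${\cal L}$ independently and uniformly at random. In $\Oh(qm)$ time, we compute these balls and order the vertices as $v_1,\dots,v_n$ so that every cell is an interval.

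A {\em break} of a set $X$ is an index $i$ such that $X$ contains exactly one of $v_i,v_{i+1}$. Let $\beta(X)$ be the number of breaks. Two vertices that are separated by more than a $(3\ln n)/q$ fraction of ${\cal L}$ end up in the same cell with probability at most $n^{-3}$. With probability at least $1-1/n$ this happens to no pair, and then
\begin{equation}\label{eq:breaks}
\sum_{B\in{\cal L}}\beta(B)\le|{\cal L}|\Big(\pi_G(q)+\frac{3n\ln n}{q}\Big)=\tOh(m^2/\sqrt q).
\end{equation}

\noindent
{\it Growing the balls.} We store a set as its sorted list of breaks, with one more bit telling whether it contains $v_1$. Unions, intersections and equality tests then take time nearly linear in the total size of the lists involved.

Let $z\in P\cap Z$. An index $i$ is a break of $N^r[z]$ if and only if $r$ is at least the smaller of $\dist(z,v_i),\dist(z,v_{i+1})$ and less than the larger. So one scan gives the lists of $N^r[z]$ for the whole window, in time $\Oh(n+R)$ plus their total size. This yields $F_P$ and the sets $S_r(z)$.

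Let now $x\in P\setminus Z$. All its neighbours are in $P$. We have $S_r(x)=\emptyset$ if $r=r_P$ or $r<0$, and $S_0(x)=\{x\}\cap F_P$. For the other radii in the window, taken in increasing order, we use
$$S_r(x)=S_{r-1}(x)\cup\bigcup_{y\in N(x)}S_{r-1}(y).$$
The list of $S_r(y)$ has at most $\beta(N^r[y])+\beta(F_P)$ breaks, and it is read $\Oh(\deg(y))$ times. Hence this phase takes $\tOh(n|Z|+|{\cal L}|+\sum_{B\in{\cal L}}\beta(B))$ time, which is $\tOh(m^2/\sqrt q)$ by~\eqref{eq:breaks}. Even if~\eqref{eq:breaks} fails, the sum is at most $n|{\cal L}|$. So this event adds only $\tOh(|{\cal L}|)$ to the expected time.
\end{proof}

\section{Stable vertices of degree one}\label{sec:one}

We first treat the nets $N_{1,t}$, for which the proof is short and the exponent is much better.

\begin{theorem}\label{thm:one}
If $G$ excludes $N_{1,t}$, then $\pi_G(q)=\Oh(m/q+q^{2t})$, and all the eccentricities can be computed in $\tOh(m^{2-1/(4t+2)})$ expected time.
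\end{theorem}

The clique in the next proof is built as in~\cite{CEV07,BoT15}. We use independence to attach the pendant vertices.

\begin{lemma}\label{lem:indep}
If an independent set $I$ shatters $2t$ balls, then $G$ contains $N_{1,t}$ as an induced minor.
\end{lemma}

\begin{proof}
Let the balls be $B_1,\dots,B_{2t}$. Choose $u_b\in I$ lying in $B_b$ only, and for each pair $a\neq b$ choose $u_{ab}\in I$ lying in $B_a$ and $B_b$ only. Set $f=\min_bf_b$. Let $V_b$ be the set of vertices $x$ such that $f(x)<0$ and $b$ is the least index with $f_b(x)=f(x)$.

We have $r_b\ge1$, since $B_b$ has at least two vertices. For $a\neq b$ we have $f_a(w_b)>-r_b$, since $B_b\not\subseteq B_a$. Hence $w_b\in V_b$. A step from $V_b$ toward $w_b$ lowers $f_b$ by one and any other $f_a$ by at most one, so it stays in $V_b$. Thus the sets $V_b$ are disjoint, nonempty and connected.

Let $x$ be on a shortest path from $u_{ab}$ to $w_a$, at distance $j$ from $u_{ab}$. Then $f_a(x)\le-j$, whereas $f_c(x)\ge1-j$ for $c\notin\{a,b\}$. So $x\in V_a\cup V_b$, except possibly if $x=u_{ab}$ and $f(u_{ab})=0$. In that case, we add $u_{ab}$ to one of $V_a,V_b$ in which it has a neighbour. By symmetry, there is now a walk from $w_a$ to $w_b$ inside $V_a\cup V_b$. Hence the sets $V_b$ are pairwise adjacent. The same computation shows that $V_b\cup\{u_b\}$ is connected.

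For $c\ne b$, the vertex $u_b$ is not in $V_c$ and has no neighbour in $V_c$. Indeed, every vertex $y\in V_c$ either satisfies $f_c(y)<0$, so that all its neighbours are in $B_c$, or is a vertex of $I\cap B_c$. For each $i\le t$, take a path from $V_i$ to $u_{t+i}$ whose inner vertices are in $V_{t+i}$, and add its inner vertices to $V_i$. Then $V_1,\dots,V_t$ and the singletons $\{u_{t+1}\},\dots,\{u_{2t}\}$ form a model of $N_{1,t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
At most $2m/q$ vertices have degree at least $q$. Greedy colouring partitions the others into $q$ independent sets. By Lemmas~\ref{lem:sauer} and~\ref{lem:indep}, each of these sets meets at most $(q+1)^{2t-1}$ cells. This proves the bound on $\pi_G(q)$. We conclude by applying Theorem~\ref{thm:algo} with $q=\lfloor m^{1/(2t+1)}\rfloor$.
\end{proof}

A {\em dominating target} is a vertex set $D$ such that every connected subgraph containing $D$ is dominating. The {\em dominating pair graphs} are those whose connected induced subgraphs all have a dominating target of size at most two. If the asteroidal number is at most $k$, then every connected induced subgraph has one of size at most $k$~\cite{KKM01}. AT-free graphs are the case $k=2$.

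\begin{corollary}\label{cor:dp}
If every connected induced subgraph of $G$ has a dominating target of size at most $k$, then all the eccentricities can be computed in $\tOh(m^{2-1/(4k+6)})$ expected time. For dominating pair graphs, this is $\tOh(m^{27/14})$.
\end{corollary}

\begin{proof}
It suffices to show that $G$ excludes $N_{1,k+1}$. Suppose that there is a model, with stable branch sets $X_i$ attached to clique branch sets $K_i$. Their union induces a connected subgraph, which has a dominating target $D$ with $|D|\le k$. Some set $X_i\cup K_i$ is disjoint from $D$. The union of the other sets $X_j\cup K_j$ is connected and contains $D$, but it does not dominate $X_i$. This is a contradiction.
\end{proof}

\section{Stable vertices of degree two}\label{sec:two}

This section is devoted to the following bound, from which Theorem~\ref{thm:main} will follow.

\begin{theorem}\label{thm:cells}
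If $G$ excludes $N_{2,t}$, then $\pi_G(q)=\Oh\big(q^{8t+1}\,m^{1-1/(1000t^4)}\big)$ for every $q\geq 1$.
\end{theorem}

\subsection{Three tools}

All our models of $N_{2,t}$ are obtained from the next lemma. It has the advantage that non-edges only need to be checked at $t$ single vertices.

\begin{lemma}\label{lem:assembly}
Let $V_1,\dots,V_{2t},C_1,\dots,C_{3t}$ be disjoint connected sets with the following properties.
\begin{enumerate}
\item For $i>t$, the set $C_i$ is adjacent to every $V_b$.
\item For $i\le t$, the set $C_i$ is adjacent to $V_{2i}$, and it contains a vertex $x_i$ with a neighbour in $V_{2i-1}$. This vertex has no neighbour in $V_b$ for $b\notin\{2i-1,2i\}$, and none in $C_j$ for $j\ne i$.
\end{enumerate}
Then $G$ contains $N_{2,t}$ as an induced minor.
\end{lemma}

\begin{proof}
For each $i\le t$, take a path in $C_i$ from $x_i$ to a vertex with a neighbour in $V_{2i}$. Add its vertices other than $x_i$ to $V_{2i}$. Then add $C_{t+b}$ to $V_b$, for every $b$. The resulting sets $V_b$ are disjoint, connected and pairwise adjacent. The vertices $x_i$ are pairwise nonadjacent, and $x_i$ has neighbours in exactly two of the sets, namely $V_{2i-1}$ and $V_{2i}$.
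\end{proof}

The second tool says where shortest paths toward the centers of different balls can touch.

\begin{lemma}\label{lem:level}
Let $u_a\in B_a\setminus B_b$ and $u_b\in B_b\setminus B_a$. Let $x$ be on a shortest $u_aw_a$-path, and let $y$ be on a shortest $u_bw_b$-path. Then $x\ne y$. Moreover, if $x$ and $y$ are adjacent, then $f_a(x)=f_b(y)$.
\end{lemma}

\begin{proof}
We have $\dist(u_a,x)=f_a(u_a)-f_a(x)\le-f_a(x)$. Therefore,
$$1\le f_b(u_a)\le\dist(u_a,x)+\dist(x,y)+f_b(y)\le\dist(x,y)-f_a(x)+f_b(y).$$
Together with the symmetric inequality, this gives $\dist(x,y)\ge1+|f_a(x)-f_b(y)|$.
\end{proof}

The third tool is a form of the sunflower lemma of Erd\H{o}s and Rado~\cite{ErR60}.

\begin{lemma}\label{lem:sunflower}
Any list of at least $p!\,T^{p+1}$ tuples of length $p$ has $T$ members on which every coordinate is either constant or injective.
\end{lemma}

\begin{proof}
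The case $p=0$ is trivial. If at least $(p-1)!\,T^p$ members agree on some coordinate, we apply induction to them. Otherwise, each member agrees on some coordinate with fewer than $p!\,T^p$ members, itself included. We can then greedily pick $T$ members that pairwise differ on every coordinate.
\end{proof}

\subsection{Clusters}

Let $\Delta$ be a positive integer. A {\em cluster} is a connected vertex set whose vertices are pairwise at distance at most $2\Delta$, and at most one of whose vertices has degree greater than $\Delta$ in $G$. A cluster {\em distinguishes} the balls $B_1,\dots,B_h$ if, for every $b$, it has a vertex that belongs to $B_b$ and to none of the others. The following lemma is the main step.

\begin{lemma}\label{lem:clusters}
Let $G$ exclude $N_{2,t}$, and fix $h=8t+1$ balls. Any family of disjoint clusters that all distinguish these balls has size $\Oh(\Delta^{38t^2})$.
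\end{lemma}

\begin{proof}
Suppose that the family is larger. We repeatedly pass to subfamilies until Lemma~\ref{lem:assembly} applies. To begin with, we discard the at most $h$ clusters that contain a center $w_b$.

For a cluster $C$ and an index $b$, fix a vertex of $C$ that lies in $B_b$ only, and a shortest path from it to $w_b$. The last vertex of this path in $C$ is the {\em exit} $x_{C,b}$. The nonempty part of the path after the exit is the {\em strand} $\Sigma_{C,b}$. Lemma~\ref{lem:level} applies to any two of these paths with different indices, whether or not they come from the same cluster. In particular, strands with different indices are disjoint, and the $h$ exits of a cluster are distinct. Every cluster of the family has a vertex outside $B_b$, and so
\begin{equation}\label{eq:range}
f_b\ge1-2\Delta\quad\text{on every cluster of the family.}
\end{equation}

\noindent
{\it Step 1: equal levels.} By~\eqref{eq:range}, $f_b(x_{C,b})$ takes one of the $2\Delta$ values from $1-2\Delta$ to $0$. At most one exit of each cluster has degree greater than $\Delta$. By keeping a $1/(h(2\Delta)^h)$ fraction of the clusters, we can thus ensure two things. First, $\ell_b=f_b(x_{C,b})$ does not depend on $C$. Second, there is one index such that all the exits with other indices have degree at most $\Delta$. We drop that index, and we call the remaining ones $1,\dots,8t$.

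\smallskip\noindent
{\it Step 2: constant or injective positions.} A {\em position} is a pair $(b,\ell)$ such that $\ell\in\{\ell_1,\dots,\ell_{8t}\}$ and $-r_b\le\ell<\ell_b$. The number $p$ of positions is at most $\binom{8t}{2}$. For each position $(b,\ell)$, the strand $\Sigma_{C,b}$ has exactly one vertex $y_C(b,\ell)$ at which $f_b$ equals $\ell$. Set $T=3t(64t\Delta+1)$. Since $h+p+1\le32t^2+4t+2\le38t^2$, we may assume that at least $p!\,T^{p+1}$ clusters survived Step~1. By Lemma~\ref{lem:sunflower}, we can keep $T$ of them so that every position is {\em constant} or {\em injective}, as a map $C\mapsto y_C(b,\ell)$.

\smallskip\noindent
{\it Step 3: removing conflicts.} Draw an arc from $C$ to another cluster $C'$ in each of the following cases:
\begin{itemize}
\item[(a)] a strand of $C$ intersects $C'$;
\item[(b)] an exit of $C$ has a neighbour in $C'$;
\item[(c)] an exit of $C$ is adjacent to $y_{C'}(b,\ell)$ for some injective position $(b,\ell)$.
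\end{itemize}
By~\eqref{eq:range}, at most $2\Delta$ vertices of a strand lie in clusters, so each strand gives at most $2\Delta$ arcs of type (a). Each exit gives at most $\Delta$ arcs of type (b). It also gives at most $\Delta$ arcs of type (c). Indeed, a neighbour of the form $y_{C'}(b,\ell)$ determines $b$, because strands with different indices are disjoint. It then determines $\ell$, and by injectivity it determines $C'$.

All out-degrees are thus at most $32t\Delta$. So the underlying graph is $64t\Delta$-degenerate, and it can be coloured with $64t\Delta+1$ colours. By the choice of $T$, there are clusters $C_1,\dots,C_{3t}$ with no arc between them.

\smallskip\noindent
{\it Step 4: shortening the strands.} Let $\lambda_b$ be the largest $\ell$ such that $(b,\ell)$ is a constant position, and let $\lambda_b=-\infty$ if there is none. Note that $\lambda_b<\ell_b$. In every strand of index $b$, we keep only the vertices at which $f_b\ge\lambda_b$. The shortened strands of index $b$ are nonempty, and they all end at the same vertex. This vertex is $y_C(b,\lambda_b)$ if $\lambda_b$ is finite, and $w_b$ otherwise.

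Colour each element of $\mathbb{Z}\cup\{-\infty\}$ red or blue, independently and uniformly at random. Call $b$ {\em good} if $\ell_b$ is red and $\lambda_b$ is blue. This has probability $1/4$, so for some colouring there are at least $2t$ good indices. Renumber the indices so that $1,\dots,2t$ are good. Then
\begin{equation}\label{eq:good}
\lambda_b\ne\ell_a\quad\text{for all }a,b\le2t.
\end{equation}

\noindent
{\it Step 5: the model.} For $b\le2t$, let $V_b$ be the union of the shortened strands $\Sigma_{C_j,b}$, over all $j>t$ and $j=\lceil b/2\rceil$. The sets $V_b$ are connected and disjoint. They avoid $C_1,\dots,C_{3t}$, by the definition of exits and because there is no arc of type (a). For $i\le t$, set $x_i=x_{C_i,2i-1}$. Each exit is adjacent to the first vertex of its strand, which gives all the adjacencies required in Lemma~\ref{lem:assembly}. As there is no arc of type (b), $x_i$ has no neighbour in another cluster $C_j$.

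Finally, suppose that $x_i$ has a neighbour $y\in V_b$, with $b\notin\{2i-1,2i\}$. Then $y$ is on the shortened strand $\Sigma_{C_j,b}$ for some $j\ne i$. By Lemma~\ref{lem:level}, $f_b(y)=\ell_{2i-1}$. So $(b,\ell_{2i-1})$ is a position, and $y=y_{C_j}(b,\ell_{2i-1})$. As there is no arc of type (c), this position is constant, whence $\lambda_b\ge\ell_{2i-1}$. But $y$ was kept in Step~4, whence $\lambda_b\le\ell_{2i-1}$. This contradicts~\eqref{eq:good}. So Lemma~\ref{lem:assembly} applies, and $G$ contains $N_{2,t}$ as an induced minor, a contradiction.
\end{proof}

\subsection{Small components}

Lemma~\ref{lem:clusters} leaves some exceptional clusters, so we must keep the clusters from being too large. We do so by first removing a set $A$ of vertices of very high degree. This may create many components that are too small to form useful clusters. Call a component of $G-A$ {\em small} if it has at most $\Delta$ vertices.

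\begin{lemma}\label{lem:small}
Let $G$ exclude $N_{2,t}$, and let $|A|\le K$, where $K\geq 1$. For any list of balls, the small components that contain no center of these balls meet, altogether, $\Oh(\Delta^{18t}K^{24t^2})$ cells.
\end{lemma}

\begin{proof}
Let $u$ be in a small component $Q$, and let $1\le j\le\Delta$. Let $Y_j(u)$ be the ball of radius $j-1$ around $u$ in the subgraph $G[Q]$. Let $A_j(u)$ be the set of vertices of $A$ with a neighbour in $Y_j(u)$.

\smallskip\noindent
{\it Step 1: there are at most $\Delta^2(K+1)^{4t}$ distinct sets $A_j(u)$.} A component produces at most $\Delta^2$ of these sets. If the claim were false, then we could greedily select more than $(K+1)^{4t}$ distinct sets, coming from distinct components. By Lemma~\ref{lem:sauer}, they would shatter some $S=\{z_1,\dots,z_{4t}\}\subseteq A$. Contract each corresponding ball $Y_j(u)$ into a vertex. The vertices so obtained are pairwise nonadjacent, and every subset of $S$ is the neighbourhood in $S$ of one of them. For $i\le t$, let $C_i$ consist of one with neighbourhood $\{z_{2i-1},z_{2i}\}$. For $b\le2t$, let $C_{t+b}$ consist of one with neighbourhood $\{z_1,\dots,z_{2t},z_{2t+b}\}$. With $V_b=\{z_b\}$, Lemma~\ref{lem:assembly} gives a model of $N_{2,t}$ in the contracted graph, and hence in $G$. This is a contradiction.

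\smallskip\noindent
{\it Step 2: a formula for the distances.} Call $z\in A$ {\em essential} for $u$ if no shortest $uz$-path contains another vertex of $A$. Such a path stays in $Q$ until it reaches $z$. Hence $j=\dist(u,z)$ is at most $\Delta$, and $z\in A_j(u)$. Let $J(u)$ be the set of distances from $u$ to its essential vertices. We claim that for every $w\notin Q$,
\begin{equation}\label{eq:formula}
\dist(u,w)=\min_{j\in J(u)}\ \min_{z\in A_j(u)}\big(j+\dist(z,w)\big).
\end{equation}
Each term is an upper bound, since $A_j(u)\subseteq N^j[u]$. Conversely, every $uw$-path meets $A$. Among the vertices of $A$ that lie on shortest $uw$-paths, take one closest to $u$. It is essential, and it gives equality.

\smallskip\noindent
{\it Step 3: few components have a vertex $u$ with $|J(u)|\ge6t$.} Such a vertex has essential vertices $z_1,\dots,z_{2t}$ whose distances from $u$ pairwise differ by at least three. Let $x^b\in Q$ be the predecessor of $z_b$ on a shortest path from $u$. For $a\ne b$, the distances from $u$ to $x^b$ and to $z_a$ differ by at least two. So $z_b$ is the only neighbour of $x^b$ among $z_1,\dots,z_{2t}$. Suppose that $3t$ components $C_1,\dots,C_{3t}$ yield the same tuple $(z_1,\dots,z_{2t})$. Then Lemma~\ref{lem:assembly} applies, with $V_b=\{z_b\}$ and with the vertex $x^{2i-1}$ of $C_i$ as $x_i$. Hence there are at most $3tK^{2t}$ such components. They have at most $3t\Delta K^{2t}$ vertices in total.

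\smallskip
Consider any other vertex $u$ in a small component that contains no center. By~\eqref{eq:formula}, its cell is determined by the fewer than $6t$ pairs $(j,A_j(u))$ with $j\in J(u)$. By Step~1, there are at most $(1+\Delta^3(K+1)^{4t})^{6t}$ possibilities.
\end{proof}

\subsection{Counting the cells}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
Fix $q$ balls. Set $\Delta=\lfloor m^{1/(1000t^4)}\rfloor$ and $K=\Delta^{40t^2}$, so that $K\le m/\Delta$. It suffices to bound the number of cells by $\Oh(q^{8t+1}m/\Delta)$. Let $A$ be the set of vertices of degree greater than $2m/K$. We have $|A|\le K\le m/\Delta$.

The small components of $G-A$ that contain a center have at most $q\Delta$ vertices in total. By Lemma~\ref{lem:small}, the other small components meet $\Oh(\Delta^{18t+960t^4})=\Oh(m/\Delta)$ cells.

We partition each remaining component into clusters, using a rooted spanning tree. Repeatedly, we choose a deepest vertex $v$ of the current tree that has degree greater than $\Delta$ in $G$, or whose subtree has at least $\Delta$ vertices. We then cut off the subtree of $v$. The subtrees of the children of $v$ have fewer than $\Delta$ vertices each, all of degree at most $\Delta$. So the set cut off is a cluster, with at most $\Delta\deg(v)\le2m\Delta/K$ vertices. When there is no such $v$, what is left of the tree is empty or is a cluster with fewer than $\Delta$ vertices. In total, there are at most $2m/\Delta+2n/\Delta=\Oh(m/\Delta)$ clusters, each of size $\Oh(m\Delta/K)$.

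The clusters that meet at most $(q+1)^{8t}$ cells each account for $\Oh(q^{8t}m/\Delta)$ cells. By Lemma~\ref{lem:sauer}, every other cluster shatters some $8t+1$ of the balls, and so it distinguishes them. By Lemma~\ref{lem:clusters}, there are $\Oh(q^{8t+1}\Delta^{38t^2})$ such clusters. Their total number of vertices is
$$\Oh\big(q^{8t+1}\Delta^{38t^2}\cdot m\Delta/K\big)=\Oh(q^{8t+1}m/\Delta).$$
This accounts for all the vertices of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:universal}, $G$ excludes $N_{2,h}$. Set $q=\lfloor m^{1/(10000h^5)}\rfloor$. Then $q^{8h+2}\le m^{1/(1000h^4)}$, and so $\pi_G(q)=\Oh(m/q)$ by Theorem~\ref{thm:cells}. The result follows from Theorem~\ref{thm:algo}.
\end{proof}

The algorithm is never given any structural information about $G$, so the classes covered can be combined freely in two ways. First, $N_{2,t}$ is $2$-connected, and therefore a graph excludes it as soon as each of its blocks does. For instance, planar graphs and AT-free graphs both exclude $N_{2,3}$, and so do the graphs whose blocks are each of one of these kinds. Second, if $G-v$ excludes $N_{2,t}$, then $G$ excludes $N_{2,t+1}$. So a constant number of vertices with arbitrary neighbourhoods can be added.

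\section{Lower bounds}\label{sec:lower}

The OV problem asks, given two families of $N$ vectors in $\{0,1\}^d$, for a vector of each family such that the two have no common $1$. The {\em OV hypothesis} says that for every $\varepsilon>0$ there is a $c$ such that OV with $d=c\log_2N$ cannot be solved in $\Oh(N^{2-\varepsilon})$ time. The {\em combinatorial $4$-Clique hypothesis} says that no combinatorial algorithm finds a $4$-clique in an $N$-vertex graph in $\Oh(N^{4-\varepsilon})$ time. As usual, ``combinatorial'' is an informal term that rules out fast matrix multiplication and similar methods; see~\cite{VaW18}. Earlier lower bounds for the diameter were mostly stated under the Strong Exponential Time Hypothesis, whose refutation has recently been announced (see the account in~\cite{Fis26}). To our knowledge, the two hypotheses above still stand. In any case, the following reductions are unconditional.

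\begin{theorem}\label{thm:lower}
Let $0<\varepsilon<1$. Suppose that the diameter of the graphs that exclude $H$ can be computed in $\Oh(m^{2-\varepsilon})$ time.
\begin{enumerate}
\item If $H$ is not split, then OV with $d=\Oh(\log N)$ can be solved in $\tOh(N^{2-\varepsilon})$ time.
\item If the vertices of degree at least three in $H$ cannot be covered by two cliques, then $4$-Clique can be solved in $\Oh(N^{4-2\varepsilon})$ time, by a combinatorial reduction.
\item If the vertices of degree greater than $k\geq 1$ in $H$ cannot be covered by two cliques, then OV with $d\le(k/2)\log_2N$ can be solved in $\Oh(N^{2-\varepsilon})$ time.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first item, observe that induced minors of split graphs are split. Indeed, the branch sets that meet the clique are pairwise adjacent, and the others are single stable vertices. So all split graphs exclude $H$, and the reduction of~\cite{RoV13,BCH16} applies. It uses a clique made of the $d$ coordinates and of one extra vertex per family. Each vector is adjacent to its nonzero coordinates and to the extra vertex of its family. The diameter is three if and only if there is an orthogonal pair.

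For the other items, we are given disjoint sets $Y,Y'$ and a relation $M\subseteq Y\times Y'$. We are also given families ${\cal U}$ and ${\cal W}$ of nonempty subsets of $Y$ and $Y'$ respectively, all of size at most $k$. We build a graph from two cliques $Y\cup\{y_0\}$ and $Y'\cup\{y'_0\}$. We add the edges of $M$, and we make each of $y_0,y'_0$ adjacent to both cliques entirely. For each member of ${\cal U}$ or ${\cal W}$, we add one vertex adjacent exactly to its elements. This graph has $\Oh((|Y|+|Y'|)^2+k|{\cal U}|+k|{\cal W}|)$ edges.

The distance between $U\in{\cal U}$ and $W\in{\cal W}$ is three if $M$ meets $U\times W$, and four otherwise. All other distances are at most three. So the diameter is four if and only if $M\cap(U\times W)=\emptyset$ for some $U,W$. In any model in this graph, a branch set that avoids both cliques is a single vertex of degree at most $k$. Hence, in every induced minor, the vertices of degree greater than $k$ are covered by two cliques.

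For the second item, let $F$ be a graph on $N$ vertices and set $k=2$. Let $Y,Y'$ be copies of $V(F)$, and let ${\cal U},{\cal W}$ be copies of $E(F)$. Let $M$ consist of the pairs of vertices that are equal or nonadjacent in $F$. The resulting graph excludes $H$ and has $\Oh(N^2)$ edges. Its diameter is four if and only if $F$ has a $4$-clique.

For the third item, pad the vectors with zeros and cut them into $k$ blocks of length $\lceil(\log_2N)/2\rceil$. Let $Y,Y'$ be copies of the set of pairs $(i,\sigma)$, where $i\le k$ and $\sigma$ is a binary string of that length. Let $M$ relate $(i,\sigma)$ to $(i,\sigma')$ whenever $\sigma$ and $\sigma'$ have a common $1$. Represent each vector by the set of its $k$ numbered blocks. The resulting graph excludes $H$ and has $\Oh(N)$ edges. Its diameter is four if and only if there is an orthogonal pair.
\end{proof}

\begin{corollary}\label{cor:threshold}
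Assume the OV hypothesis and the combinatorial $4$-Clique hypothesis.
\begin{enumerate}
\item For $t\ge3$, the diameter of the graphs that exclude $N_{k,t}$ can be computed by a truly subquadratic combinatorial algorithm if and only if $k\le2$.
\item If the graphs that exclude $H$ admit such an algorithm, then $H$ satisfies the hypothesis of Theorem~\ref{thm:main} after at most two of its vertices are deleted.
\end{enumerate}
\end{corollary}

\begin{proof}
Two cliques cannot cover three pairwise nonadjacent vertices. So, by Theorem~\ref{thm:lower}, such an algorithm forces the excluded graph to be split, with at most two stable vertices of degree at least three. The positive part of the first item is Theorem~\ref{thm:main}.
\end{proof}

The bound on the number of cells stops at degree two unconditionally. In the above construction, take $Y=\{1,2\}\times\{0,1\}^p$ and $Y'=\{1,2\}\times\{1,\dots,p\}$. Let $M$ relate $(i,\sigma)$ to $(i,j)$ whenever $\sigma_j=1$. Let ${\cal U}$ consist of all pairs $\{(1,\sigma),(2,\sigma')\}$, and let ${\cal W}$ be empty. This graph excludes $N_{3,3}$ and has $\Oh(4^p)$ edges. Yet the $2p$ balls of radius two centered in $Y'$ put the $4^p$ vertices of ${\cal U}$ in distinct cells.

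We leave two questions open. The first is to settle the graphs $H$ to which neither Theorem~\ref{thm:main} nor the first two items of Theorem~\ref{thm:lower} apply. They are split graphs with one or two stable vertices of degree at least three. The second concerns algorithms that need not be combinatorial. Does excluding any fixed split graph as an induced minor allow a truly subquadratic algorithm of this kind? By the third item of Theorem~\ref{thm:lower}, under the OV hypothesis its exponent on the graphs that exclude $N_{k,3}$ would have to tend to two as $k$ grows.

\end{document}
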